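\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\title{Separability from nearly flat spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a positive semidefinite operator on a Hilbert space of dimension $mn$, $m \leq n$. Hildebrand found linear matrix inequalities (LMIs) on the eigenvalues of $A$ which decide whether $A$ has a positive partial transpose for every decomposition of the space as $H_m \otimes H_n$. Do the same LMIs decide separability? This is known only for $m=2$. We prove that they do, exactly, whenever $\lambda_{\max}/\lambda_{\min} \leq 1+c(m/n)^9$, where $c>0$ is an absolute constant. For $n \leq m^{1.1}$ and $m \to \infty$, it follows that the proportion of solutions of the LMIs which guarantee separability tends to one. We also prove an approximate version that is uniform in both dimensions.
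\end{abstract}

\section{Introduction}

The background of this work is Knill's problem of separability from spectrum \cite{Knill}. Call a positive semidefinite (PSD) operator on $H_m \otimes H_n$ {\sl absolutely separable} if all its unitary conjugates are separable, and {\sl absolutely PPT} if they all have a positive partial transpose. Knill asked which spectra have the first property. Hildebrand \cite{Hildebrand} characterized the second, which is necessary for the first, by finitely many LMIs. This leaves the following question \cite{AJR}.

\smallskip

{\it Is every spectrum that satisfies Hildebrand's LMIs absolutely separable?}

\smallskip

Throughout, $2 \leq m \leq n$ and $N=mn$, and $\lambda_1 \geq \cdots \geq \lambda_N$ are the eigenvalues of the operator $A$ under consideration. Two qubits were treated in \cite{VAD}, the case $2 \times 3$ in \cite{Hildebrand}, and Johnston \cite{Johnston} gave a positive answer for $m=2$ and all $n$. For $m \geq 3$ the question is open. The closest general result is that of Regular, Dutka and Johnston \cite{RDJ}: absolutely PPT states have Schmidt number at most two.

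Separability itself is known on certain subsets of the solution set of the LMIs. These include the ball of Gurvits and Barnum \cite{GB} and the region $\lambda_1/\lambda_N \leq (m+1)/(m-1)$ of Kondra et al.\ \cite{Kondra}. Tran \cite{Tran} extended the latter to the polytope
\begin{equation} \label{polytope}
\lambda_1+\cdots+\lambda_{m-1} \leq 2\lambda_N+\lambda_{N-1}+\cdots+\lambda_{N-m+1},
\end{equation}
which had been studied in \cite{JLNR},\cite{AKW}. He also showed that for fixed $m$ and $n \to \infty$ the absolutely separable and the absolutely PPT spectra have volumes of the same order.

\smallskip

We show that the LMIs themselves are necessary and sufficient for absolute separability if
\[ \lambda_1 \leq \big(1+c\,(m/n)^9\big)\lambda_N , \]
where $c>0$ is an absolute constant (Theorem \ref{main}). The equivalence includes the boundary of the solution set. For bounded $n/m$ the admissible ratio $\lambda_1/\lambda_N$ does not tend to 1 as $m$ grows, in contrast to \cite{Kondra}. As a consequence, for $n \leq m^{1.1}$ the quotient of the two volumes just mentioned tends to 1 as $m \to \infty$ (Corollary \ref{volume}). In this sense the LMIs answer Knill's question for almost all of their solutions.

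The proof rests on a result about individual operators. If $X$ has bounded Frobenius norm and sufficiently small operator norm, then $I+X$ is separable as soon as it is PPT, in any dimension (Theorem \ref{local}).

We do not settle the question for all spectra. Moreover, we have not computed $c$, and Theorem \ref{main} adds to \cite{Kondra} only when $m$ is large.

Section 2 proves the exact results. Section 3 gives an approximate result with no restriction on $n/m$. Section 4 applies the theorems to volumes and to spectra with two levels, and Section 5 is a summary.

We write an operator on $H_m \otimes H_n$ as an $m \times m$ array $M=(M_{ij})$ of $n \times n$ blocks, and put $M^\Gamma=(M_{ji})$ and $\tr_1 M=\sum_i M_{ii}$. For $T$ on $H_n$ we put $\hat T=I_m \otimes T$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. Separable operators are not normalized, so they form a closed convex cone, which is invariant under $\Gamma$.

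\section{Main theorem}

We first extract norm bounds from the LMIs. We then factor the partial transpose and convert the factor into random product vectors.

The following identities are immediate:
\begin{equation} \label{basic}
\|M^\Gamma\|_2=\|M\|_2, \quad \tr_1(M^\Gamma M^{\Gamma *})=\tr_1(MM^*), \quad (\hat SM\hat T)^\Gamma=\hat SM^\Gamma\hat T.
\end{equation}
For hermitian $M$ let $\nu(M)$ be the least $s \geq 0$ such that both $sI \pm M$ are separable. This is a norm, and $\|M\| \leq \nu(M)=\nu(M^\Gamma)$. The criteria of \cite{GB} and \cite{Kondra} state, respectively, that
\begin{equation} \label{nu}
\nu(M) \leq \|M\|_2, \qquad \nu(M) \leq p\,\|M\|,
\end{equation}
where $p$ is the dimension of either tensor factor. We also use the implication
\begin{equation} \label{order}
\pm M \preceq \Omega \quad \Longrightarrow \quad \pm M^\Gamma \preceq I \otimes \tr_1\Omega .
\end{equation}
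To see it, put $J_{ij}=(e_ie_j^* \pm e_je_i^*) \otimes I$. For $S \succeq 0$ we have the well-known formula $I \otimes \tr_1S \pm S^\Gamma=\frac12\sum_{ij}J_{ij}SJ_{ij}^* \succeq 0$. Now apply this to $S=(\Omega+M)/2$ and $S=(\Omega-M)/2$.

We use Hildebrand's criterion in the following form (\cite{Hildebrand}; see also \cite[Theorem 4.1]{AKW}). The operator $A$ is absolutely PPT if and only if
\begin{equation} \label{LMI}
\sum_{i \leq j}\lambda_{a(i,j)}x_ix_j-\sum_{i<j}\lambda_{a(j,i)}x_ix_j \geq 0
\end{equation}
for all $x \in {\bf R}^m$ and all injective maps $a:\{1,\dots,m\}^2 \to \{1,\dots,N\}$. Each $a$ gives one LMI, and \cite[Theorem 1]{Hildebrand} specifies a subfamily that suffices.

Related consequences of (\ref{LMI}) appear in \cite{JLNR},\cite{Tran},\cite{RDJ}. We prove the one we need.

\begin{lemma} \label{split}
Let $A \neq 0$ be absolutely PPT. Then $A=\mu(I+X)$ for some positive $\mu \in [\lambda_N,\lambda_1]$, where $X=X_1+X_2$ with hermitian $X_1,X_2$ satisfying
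\[ X_1X_2=0, \qquad \|X_1\|_2^2 \leq 20, \qquad \|X_2\| \leq 4/m. \]
In particular, $\|X\|_2 \leq 6\sqrt{n/m}$ and $\|X^\Gamma\| \leq \nu(X) \leq 9$.
\end{lemma}

{\it Proof.} Let $q=m(m-1)/2$, $\mu=\lambda_{q+1}$, and $\gamma_k=\lambda_k-\lambda_{N+1-k}$ for $k \leq q$. The $\gamma_k$ are non-negative and non-increasing. Since $N \geq 2q+m$, we may take $a(i,i)=q+i$ in (\ref{LMI}). We obtain
\[ \sum_{i<j}\gamma_{\sigma(i,j)}x_ix_j \leq \mu\,|x|^2 \]
for every bijection $\sigma$ from the pairs $i<j$ onto $\{1,\dots,q\}$. If $\mu=0$, then $\gamma_1=0$ and $A=0$. Hence we may normalize $\mu=1$. We make three choices, in which $y$ is an arbitrary non-negative unit vector.

First, $x=(1,\dots,1)$ gives $\gamma_q \leq 2/(m-1) \leq 4/m$.

Second, $\sigma(1,j)=j-1$ and $x=(1,y)$ give $\sum_{k<m}\gamma_k^2 \leq 4$.

Third, let $h=\lfloor m/2 \rfloor$ and $\sigma(i,h+j)=(i-1)h+j$ for $i,j \leq h$. Let $x$ consist of $y \in {\bf R}^h$, then $h$ entries $h^{-1/2}$, and a final zero if $m$ is odd. This gives $h\sum_{i \leq h}\gamma_{ih}^2 \leq 4$. Therefore $\sum_{h<k \leq h^2}\gamma_k^2 \leq 4$ and $\gamma_{h^2}^2 \leq 4/h^2$.

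Since $q \leq 3h^2$, we conclude that $\sum_k\gamma_k^2 \leq 4+4+12$. Let $X_1$ be the part of $X=A-I$ belonging to the $q$ largest and the $q$ smallest eigenvalues. As $\lambda_{N+1-k} \leq 1 \leq \lambda_k$ for $k \leq q$, we have $\|X_1\|_2^2 \leq \sum_k\gamma_k^2$ and $\|X_2\| \leq \gamma_q$. Finally, $\|X\|_2^2 \leq 20+16n/m$, and $\nu(X) \leq \sqrt{20}+4$ by (\ref{nu}). $\Box$

\smallskip

We now fix the setting for the factorization. Let $X$ be hermitian, let $L \geq 1$, and suppose that
\[ Z=X^\Gamma, \qquad Q=I+Z \succeq 0, \qquad \|X\| \leq \delta, \qquad \|Z\| \leq L. \]
From now on the constants implied by $\lesssim$ and $O(\cdot)$ depend only on $L$. Between hermitian matrices, $\lesssim$ refers to the semidefinite order.

Put $T=\tr_1Z^2=\tr_1X^2$ and fix $\theta \in (0,1]$. Let $P_f$ be the spectral projector of $T$ for the eigenvalues above $\theta$, let $d=\rank P_f$, and let $P_s=I-P_f$. We write $M_{sf}=\hat P_sM\hat P_f$, and similarly for the other three corners. Put
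\[ \Omega=(Z^2)_{ss}=Z_{ss}^2+Z_{sf}Z_{fs}, \qquad T_s=\tr_1\Omega=P_sTP_s \preceq \theta I. \]
Applying (\ref{nu}) to $X_{ff}$ on $H_m \otimes \ran P_f$ shows that
\begin{equation} \label{ff}
\|Z_{ff}\| \leq \nu(Z_{ff}) \leq d\delta .
\end{equation}
We assume $d\delta \leq 1/2$ and define $C=Z_{sf}(I+Z_{ff})^{-1}$. Then $C=C_{sf}$, $C^2=0$, $\|C\| \leq 2L$ and $\|C\|_2^2 \leq 4\tr(P_fT)$.

\begin{lemma} \label{factor}
In this setting $Q$ is a convex combination of matrices
\[ Q'=B(I+Z_{ff})B^*, \qquad B=I+Y, \]
each with the following properties.
\begin{itemize}
\item[(a)] $YY^* \lesssim \Omega$. In particular, $\|\tr_1YY^*\| \lesssim \theta$.
\item[(b)] $Y^\Gamma=X_{sf}+\frac12X_{ss}-(CZ_{ff})^\Gamma+\Theta^\Gamma$, where $\Theta$ is hermitian, $\pm\Theta \lesssim \Omega$ and $\pm\Theta^\Gamma \lesssim \hat T_s$. In particular, $\|Y^\Gamma\| \lesssim \delta+\theta+d\delta\|C\|_2$.
\item[(c)] $\|BZ_{ff}B^*-Z_{ff}\|_2 \lesssim d\delta\|C\|_2$.
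\item[(d)] There is an orthogonal projector $P=P_{ss} \lesssim \Omega$ such that $K=B+P$ is invertible, $\|K^{-1}\| \lesssim 1$, $B=K(I-P)$, and $\ker B^*=(I-C^*)\ran P$.
\end{itemize}
\end{lemma}

{\it Proof.} Let $Z'=Z_{ss}-CZ_{fs}$. Block elimination gives
\[ Q=(I+C)(I+Z_{ff}+Z')(I+C)^*, \]
so $I+Z' \succeq 0$. We have $CC^* \preceq 4\Omega$ and $0 \preceq CZ_{fs} \preceq 2\Omega$. Hence $Z'^2 \preceq 2Z_{ss}^2+2(CZ_{fs})^2 \lesssim \Omega$.

For $t \in (-1,-\frac12)$ define $g(z)=-1$ if $z<t$, $g(z)=-\frac12$ if $t \leq z<-\frac12$, and $g(z)=z$ otherwise. For each $z \geq -1$, the average of $g(z)$ over uniformly distributed $t$ is $z$. Thus $Q$ is a convex combination of the finitely many matrices obtained by replacing $Z'$ with $g(Z')$.

Fix $t$ and put $\varphi=\sqrt{1+g}-1$. For $z \geq -1$ we have $|\varphi(z)| \leq 2|z|$ and $|\varphi(z)-z/2| \leq 3z^2$. Define
\[ D=I+\varphi(Z'), \qquad B=(I+C)D, \qquad \text{so that} \quad Y=C+\varphi(Z'). \]
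Since $D$ is the identity on $\ran\hat P_f$, the matrix obtained from $Q$ is indeed $B(I+Z_{ff})B^*$.

Assertion (a) follows from $YY^*=CC^*+\varphi(Z')^2$. For (b), put $\Theta=\varphi(Z')-\frac12Z'-\frac12CZ_{fs}$ and use $C=Z_{sf}-CZ_{ff}$, (\ref{basic}) and (\ref{order}). Assertion (c) follows from $BZ_{ff}=(I+C)Z_{ff}$ and (\ref{ff}).

For (d), let $P$ project onto $\ker D$. Then $P=P_{ss}$, $P \preceq \varphi(Z')^2$ and $K=(I+C)(D+P)$. The non-zero eigenvalues of $D$ are at least $1/\sqrt2$, and $(I+C)^{-1}=I-C$. The claims follow. $\Box$

\smallskip

Let $v \in {\bf C}^m$ be a standard complex Gaussian vector, $\E\,vv^*=I$. For an operator $M$ on $H_m \otimes H_n$, and for a matrix $U$ with $m$ block rows $U_i$ of height $n$, put
\[ M[v]=\sum_{ij}\bar v_iv_jM_{ij}, \qquad M\{v\}=M[v]-\tr_1M, \qquad U[v]=\sum_i\bar v_iU_i . \]
Thus $(v \otimes b)^*M(v \otimes b)=b^*M[v]b$ and $(v \otimes b)^*U=b^*U[v]$. For a random matrix $F$ write $\|F\|_{(p)}=(\E\|F\|_2^p)^{1/p}$. The fourth moments of $v$ give
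\begin{equation} \label{moments}
\E\,vv^* \otimes M\{v\}=M, \qquad \E\tr(M[v]M'\{v\})=\tr MM',
\end{equation}
as well as $\|M\{v\}\|_{(2)}=\|M\|_2$ and
\[ \tn{M}:=\|M[v]\|_{(2)}=\big(\|M\|_2^2+\|\tr_1M\|_2^2\big)^{1/2}. \]

We need two standard facts on Gaussian polynomials \cite[Chapters 3--5]{Janson}. First, if the entries of $F$ are polynomials of degree at most 4 in $v,\bar v$, then the norms $\|F\|_{(p)}$, $1 \leq p \leq 8$, agree up to absolute constants. This is the equivalence of moments for the scalar polynomial $\|F\|_2^2$. Second, a linear combination of Wick products of $r$ factors $v_i$ and $s$ factors $\bar v_j$ is orthogonal to all polynomials of lower degree, and its second moment is at most $r!\,s!$ times the sum of the squared moduli of its coefficients. Wick products are written between colons.

\begin{lemma} \label{wick}
Let $B=I+Y$ and $G_0=I+Y\{v\}$. Suppose that $\|\tr_1YY^*\| \leq \varepsilon^2$ and $\|Y^\Gamma\| \leq \varepsilon$.
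\begin{itemize}
\item[(a)] $\|M[v]G_0-(MB)[v]\|_{(2)} \leq 4\varepsilon\tn{M}$ for every $M$.
\item[(b)] If $U^*B=0$, then $\|U[v]^*G_0\|_{(2)} \leq \sqrt2\,\varepsilon\|U\|_2$.
\item[(c)] The matrix $BB^*+(Y^\Gamma Y^{\Gamma *})^\Gamma+I \otimes \tr_1YY^*$ is separable.
\end{itemize}
\end{lemma}

{\it Proof.} Wick's formula gives
\begin{equation} \label{product}
M\{v\}Y\{v\}=\sum_{ijkl}{:}\bar v_iv_j\bar v_kv_l{:}\,M_{ij}Y_{kl}+(MY)[v]+(M^\Gamma Y^\Gamma)^\Gamma\{v\}.
\end{equation}
Here $(MY)[v]$ collects the contraction $j=k$ and the double contraction, and the last term is the contraction $i=l$. For every matrix $S$ with $n$ columns we have
\begin{equation} \label{row}
\sum_{kl}\|SY_{kl}\|_2^2=\tr\big(S\,(\tr_1YY^*)\,S^*\big) \leq \varepsilon^2\|S\|_2^2 .
\end{equation}
The difference in (a) is the sum of the first and the last term of (\ref{product}) and of $(\tr_1M)Y\{v\}$. Their norms are at most $2\varepsilon\|M\|_2$, $\varepsilon\|M\|_2$ and $\varepsilon\|\tr_1M\|_2$, respectively. This proves (a).

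Similarly,
\[ U[v]^*G_0=\sum_lv_l\Big(U_l^*+\sum_jU_j^*Y_{jl}\Big)+\sum_{jkl}{:}v_j\bar v_kv_l{:}\,U_j^*Y_{kl}. \]
The brackets are the blocks of $U^*B$ and vanish, so (b) follows from (\ref{row}).

Finally, $\E\,vv^* \otimes G_0G_0^*$ is separable. Expand $Y\{v\}Y^*\{v\}$ by (\ref{product}). The quartic term does not contribute to the expectation, and (\ref{moments}) yields the matrix in (c). $\Box$

\smallskip

Part (c) already produces separable matrices close to $Q$. This is not enough when $Q$ is singular, because all product vectors must then lie in its range. In the next proof we project them into the range and bound the resulting error.

\begin{theorem} \label{local}
For every $L \geq 1$ there is $c_L>0$ with the following property, in all dimensions. Let $R \geq 1$, and let $X$ be hermitian with
\[ \|X\|_2 \leq R, \qquad \|X^\Gamma\| \leq L, \qquad \|X\| \leq c_LR^{-17}. \]
If $I+X^\Gamma \succeq 0$, then $I+X$ is separable.
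\end{theorem}

{\it Remark:} The second hypothesis always holds with $L=R$.

\smallskip

{\it Proof.} Let $\eta \in (0,\frac12)$ be a small number, to be chosen depending only on $L$. Put
\[ c_L=\eta^5, \qquad \delta=\eta^5R^{-17}, \qquad \theta=\eta^2R^{-6}. \]
Since $\tr T \leq R^2$, we have $d \leq \eta^{-2}R^8$. Hence
\begin{equation} \label{param}
Rd\delta \leq \theta, \qquad Rd^2\delta \leq \eta ,
\end{equation}
and Lemma \ref{factor} applies. It suffices to show that each $Q'$ in that lemma is separable. Fix one, and let $k=\rank P$. Since $\|C\|_2 \leq 2R$ and $\tr\Omega \leq R^2$, we have
\[ \|Y\|_2 \lesssim R, \qquad k \lesssim R^2, \qquad \|K^{-1}-I\|_2 \lesssim R . \]
By Lemma \ref{factor}(a),(b), the hypotheses of Lemma \ref{wick} hold with $\varepsilon$ equal to a constant multiple of $\sqrt\theta=\eta R^{-3}$.

Let $W_0$ be a hermitian matrix which is non-negative on all product vectors. By duality, we have to show that $\tr W_0Q' \geq 0$. Put
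\[ W'=B^*W_0B, \qquad w=\tn{W'}, \qquad W=(K^{-1})^*W'K^{-1}. \]
Then
\begin{equation} \label{goal}
\tr W_0Q'=\tr W'+\tr W'Z_{ff}.
\end{equation}
From $K^{-1}B=I-P$ and $BP=0$ we get $WB=(K^{-1})^*W'$ and $B^*WB=W'$. Thus $W$ and $W_0$ define the same quadratic form on $\ran B$, and $W$ is non-negative on the product vectors in $\ran B$. Moreover, $W-W'$ and $WB-W'$ have trace norm $O(Rw)$. Since $\|\tr_1M\|_2 \leq \|M\|_1$, it follows that
\begin{equation} \label{Wnorms}
\|W\|_2 \lesssim w, \qquad \tn{W} \lesssim Rw, \qquad \tn{B^*W}=\tn{WB} \lesssim Rw .
\end{equation}

{\it Step 1: product vectors in the range of $B$.} Let $V$ be an isometry from ${\bf C}^k$ onto $\ran P$, and let $U=(I-C^*)V$. Then $\ran U=(\ran B)^\perp$ and $\|U\|_2 \lesssim R$. Let $\Pi(v)$ be the orthogonal projector onto $\ran U[v]$, and put
\[ \Delta=\Pi(v)G_0, \qquad G=G_0-\Delta . \]
Since $U[v]^*G=0$, every vector $v \otimes Gb$ lies in $\ran B$. Therefore
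\[ F:=G^*W[v]G \succeq 0 . \]

We show that $\Delta$ is small. If $k=0$, it is zero. Otherwise let $\xi=\|V[v]^*V[v]-I_k\|_2$. We have $\sum_iV_i^*V_i=I_k$ and $\sum_iV_iV_i^*=\tr_1P \lesssim \theta I$, so
\[ \E\,\xi^2=\sum_{ij}\|V_i^*V_j\|_2^2=\tr\big((\tr_1P)^2\big) \lesssim \theta k \lesssim \varepsilon^2R^2 . \]
Since $P_sU[v]=V[v]$, we have $U[v]^*U[v] \succeq \frac12I_k$ whenever $\xi \leq \frac12$. In that case $\|\Delta\|_2 \leq \sqrt2\|U[v]^*G_0\|_2$. In every case $\|\Delta\|_2 \leq \sqrt k+\|Y\{v\}\|_2$. Hence
\[ \|\Delta\|_2 \leq \sqrt2\,\|U[v]^*G_0\|_2+4\xi^2\big(\sqrt k+\|Y\{v\}\|_2\big). \]
Lemma \ref{wick}(b), H\"older's inequality and the equivalence of moments give
\[ \|\Delta\|_{(2)} \lesssim \varepsilon R+\varepsilon^2R^3 \lesssim \varepsilon R . \]
Put $F_0=G_0^*W[v]G_0$. Then $F_0-F=\Delta^*W[v]G+G_0^*W[v]\Delta$. Also $\|G\| \leq \|G_0\| \leq 1+\|Y\{v\}\|_2$, and the last quantity has $L^4$-norm $O(R)$. By (\ref{Wnorms}) and H\"older's inequality with exponents $2,4,4$,
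\begin{equation} \label{FF0}
\E\|F-F_0\|_1 \lesssim \varepsilon R \cdot Rw \cdot R \lesssim \eta w .
\end{equation}

{\it Step 2: a lower bound on $\tr W'$.} Define
\[ E_1=W[v]G_0-(WB)[v], \qquad E_2=(B^*W)[v]G_0-W'[v]. \]
By Lemma \ref{wick}(a) and (\ref{Wnorms}), both have $\|\cdot\|_{(2)}$-norm $O(\varepsilon Rw)$. Since $F_0=W'[v]+E_2^*+G_0^*E_1$, we obtain
\begin{equation} \label{F0W}
\E\|F_0-W'[v]\|_2 \lesssim \varepsilon R^2w \lesssim \eta w .
\end{equation}
The trace needs a separate calculation. We have
\[ \tr F_0=\tr(W[v]G_0)+\tr\big(Y^*\{v\}(WB)[v]\big)+\tr\big(Y^*\{v\}E_1\big). \]
By (\ref{moments}), the first two terms have expectations $\tr WB$ and $\tr Y^*WB$, whose sum is $\tr W'$. The expectation of the third is at most $\|Y\|_2\|E_1\|_{(2)}$ in modulus. Hence
\begin{equation} \label{trace}
\E\tr F_0=\tr W'+O(\eta w).
\end{equation}
By the equivalence of moments, $\E\|W'[v]\|_2 \geq \kappa w$ for an absolute constant $\kappa>0$. Positivity of $F$ gives $\|F\|_2 \leq \tr F$. Combining these facts with (\ref{FF0}), (\ref{F0W}) and (\ref{trace}), we find
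\begin{equation} \label{lower}
\kappa w \leq \E\|F\|_2+O(\eta w) \leq \E\tr F+O(\eta w) \leq \tr W'+O(\eta w).
\end{equation}

{\it Step 3: the second term in (\ref{goal}).} We may assume $d \geq 1$. By Lemma \ref{factor}(c) and (\ref{Wnorms}),
\[ \tr W'Z_{ff}=\tr WBZ_{ff}B^*=\tr WZ_{ff}+O(Rd\delta w). \]
The vectors $(I \otimes b)^*u$ with $b \in \ran P_f$ and $u \in \ran U$ span a subspace of $H_m$ of dimension at most $kd$. Let $P_0$ project onto its orthogonal complement, and put
\[ \Pi_1=P_0 \otimes P_f, \qquad Z_1=\Pi_1Z\Pi_1 . \]
Then $\ran\Pi_1 \subset \ran B$ and $\rank(\hat P_f-\Pi_1) \leq kd^2$.

The matrix $Z_1^\Gamma$ is the compression of $X$ by the projector $P_0^T \otimes P_f$. This has two consequences. First, $(Z_{ff}-Z_1)^\Gamma$ has rank at most $2kd^2$ and norm at most $2\delta$, so $\|Z_{ff}-Z_1\|_2 \lesssim Rd\delta$. Second, by (\ref{nu}), the matrices $d\delta\,\Pi_1 \pm Z_1$ are separable. Their product vectors lie in $\ran\Pi_1$, where $W$ is non-negative on product vectors. Thus
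\[ |\tr WZ_1| \leq d\delta\tr W\Pi_1 \leq d\delta\big(\sqrt d\,\|\tr_1W\|_2+d\sqrt k\,\|W\|_2\big) \lesssim Rd^2\delta w . \]
By (\ref{param}), we conclude that $|\tr W'Z_{ff}| \lesssim \eta w$.

Together with (\ref{goal}) and (\ref{lower}), this gives $\tr W_0Q' \geq (\kappa-O(\eta))w$. The right-hand side is non-negative once $\eta$ is small enough in terms of $L$. Hence $Q'$ is separable, and so are $Q$ and $Q^\Gamma=I+X$. $\Box$

\smallskip

The main theorem now follows from Lemma \ref{split}.

\begin{theorem} \label{main}
There is an absolute constant $c \in (0,1]$ with the following property. Let $2 \leq m \leq n$, and let $A$ be a PSD operator on $H_m \otimes H_n$ with
\[ \lambda_1 \leq \big(1+c\,(m/n)^9\big)\lambda_N . \]
Then $A$ is absolutely separable if and only if its eigenvalues satisfy the LMIs (\ref{LMI}).
\end{theorem}

{\it Proof.} Necessity holds because separable operators are PPT. Conversely, suppose that $A \neq 0$ satisfies the LMIs. Apply Lemma \ref{split} to any unitary conjugate of $A$, and write that conjugate as $\mu(I+X)$. Then $I+X^\Gamma \succeq 0$, and the first two hypotheses of Theorem \ref{local} hold with $R=6\sqrt{n/m}$ and $L=9$. With $c=6^{-17}c_9$ we also have
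\[ \|X\| \leq \lambda_1/\lambda_N-1 \leq c\,(m/n)^{17/2}=c_9R^{-17}. \]
Hence $I+X$ is separable. $\Box$

\section{Factors of very different dimensions}

The range of Theorem \ref{main} shrinks as $n/m$ grows. This dependence disappears if we allow a small multiple of the identity to be added.

\begin{theorem} \label{approx}
There is an absolute constant $c'$ with the following property, for all $2 \leq m \leq n$ and $0<\delta \leq 1$. If $A$ satisfies the LMIs (\ref{LMI}) and $\lambda_1 \leq (1+\delta)\lambda_N$, then $A+c'\sqrt\delta\,\lambda_NI$ is absolutely separable.
\end{theorem}

{\it Proof.} Write a unitary conjugate of $A \neq 0$ as $\mu(I+X)$, as in Lemma \ref{split}. Then $\|X\| \leq \delta$ and $\mu \leq 2\lambda_N$. It suffices to make $I+X$ separable by adding $O(\sqrt\delta)I$. If $\delta \leq 1/m$, then $I+X$ is separable by (\ref{nu}). If $\delta \geq 80^{-2}$, the bound $\nu(X) \leq 9$ suffices. So assume $1/m<\delta<80^{-2}$, and use the setting of Lemma \ref{factor} with $L=9$ and $\theta=\sqrt\delta$.

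We have $T=\tr_1X_1^2+\tr_1X_2^2$. The first term has trace at most 20, and the second has norm at most $16/m$. Let $P_1$ be the spectral projector of $T$ for the eigenvalues above $32/m$. Then
\[ \tr P_1T \leq 20+\tfrac{16}{m}\rank P_1 \leq 20+\tfrac12\tr P_1T , \]
so $\tr P_1T \leq 40$. Since $\theta \geq 32/m$, we have $P_f \preceq P_1$. Hence $d\delta \leq 40\theta \leq 1/2$ and $\|C\|_2 \lesssim 1$.

Take any $Q'$ from Lemma \ref{factor}. By part (b), $\|Y^\Gamma\| \lesssim \theta$ and $Y^\Gamma=Y_1+Y_2$, where
\begin{align*}
Y_1&=(X_1)_{sf}+\tfrac12(X_1)_{ss}-(CZ_{ff})^\Gamma+\hat P_1\Theta^\Gamma, \\
Y_2&=(X_2)_{sf}+\tfrac12(X_2)_{ss}+(I-\hat P_1)\Theta^\Gamma .
\end{align*}
The order bounds in (b) allow us to write $\Theta=\Omega^{1/2}J\Omega^{1/2}$ and $\Theta^\Gamma=\hat T_s^{1/2}J'\hat T_s^{1/2}$ with $\|J\|,\|J'\| \lesssim 1$. Therefore
\[ \|\hat P_1\Theta^\Gamma\|_2^2=\|\hat P_1\Theta\|_2^2 \lesssim \tr P_1T_s \leq 40, \qquad \|(I-\hat P_1)\Theta^\Gamma\| \lesssim \sqrt{\theta/m}. \]
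It follows that $\|Y_1\|_2 \lesssim 1$ and $\|Y_2\| \lesssim \sqrt{\theta/m} \leq \theta$. Using both parts of (\ref{nu}), we get
\[ \nu(Y^\Gamma Y^{\Gamma *}) \leq m\|Y_2\|^2+\|Y_1Y^{\Gamma *}+Y_2Y_1^*\|_2 \lesssim \theta . \]
Moreover, $\nu(I \otimes \tr_1YY^*) \lesssim \theta$ by Lemma \ref{factor}(a), and $\nu(BZ_{ff}B^*) \lesssim \theta$ by Lemma \ref{factor}(c) and (\ref{ff}).

Thus $Q'=BB^*+BZ_{ff}B^*$ differs from the separable matrix of Lemma \ref{wick}(c) by $O(\theta)$ in the norm $\nu$. Hence $Q'+O(\theta)I$ is separable. Averaging over $Q'$ and applying $\Gamma$ proves the theorem. $\Box$

\section{Examples}

We first consider a random solution of the LMIs. Let ${\cal P}_{m,n}$ and ${\cal S}_{m,n}$ be the sets of absolutely PPT and of absolutely separable spectra, taken unordered and with sum 1. Volume is measured in the hyperplane containing them.

\begin{corollary} \label{volume}
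With the constant $c$ of Theorem \ref{main},
\[ \frac{{\rm vol}\,{\cal S}_{m,n}}{{\rm vol}\,{\cal P}_{m,n}} \geq 1-mn\,\exp\Big(1-\frac{c\,m^{10}}{36\,n^9}\Big). \]
In particular, the quotient tends to 1 as $m \to \infty$, uniformly in $m \leq n \leq m^{1.1}$. For bounded $n/m$ the convergence is exponentially fast in $m$.
\end{corollary}

{\it Proof.} For $m<12$ the right-hand side is negative, so let $m \geq 12$. Let $\lambda$ be uniformly distributed in ${\cal P}_{m,n}$, and put $y_i=N\lambda_i-1$. In the notation of Lemma \ref{split}, $1=\mu(N+\tr X)$ and $|\tr X| \leq 6n \leq N/2$. Hence $N\mu \leq 2$. The mean of the eigenvalues minimizes their squared deviation, so
\[ |y| \leq N\mu\|X\|_2 \leq 12\sqrt{n/m}. \]
The set ${\cal P}_{m,n}$ is convex and invariant under permutations. Each $y_i$ therefore has a log-concave density, and $\E y_i^2 \leq 144/m^2$.

A log-concave variable with second moment at most 1 exceeds $t$ in modulus with probability at most $e^{1-t}$ \cite[Lemma 5.7]{LV}. Put $\delta=c(m/n)^9$. Then all $|y_i|$ are at most $\delta/3$, except with probability at most $Ne^{1-\delta m/36}$. On this event the ratio of the extreme eigenvalues is at most $1+\delta$, and Theorem \ref{main} applies. $\Box$

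\smallskip

Next we consider spectra with two levels. Here Theorem \ref{local} gives an exact threshold with no restriction on $n/m$.

\begin{corollary} \label{twolevel}
There is an absolute constant $r_0$ with the following property. Let $r_0 \leq r \leq m \leq n$, let $P$ be an orthogonal projector of rank $r(r-1)/2$, and let $t \geq 0$. Then $I+tP$ is absolutely separable if and only if $t \leq 2/(r-1)$.
\end{corollary}

{\it Proof.} For a unit vector $x$, the left-hand side of (\ref{LMI}) is at least $1-t\sum|x_ix_j|$, where the sum runs over the edges of a graph with at most $r(r-1)/2$ edges. By Stanley's bound \cite{Stanley}, such a graph has spectral radius at most $r-1$. The sum is therefore at most $(r-1)/2$. The value $1-t(r-1)/2$ is attained in (\ref{LMI}) by the complete graph on $r$ vertices, with $x$ constant on them. So $I+tP$ is absolutely PPT if and only if $t \leq 2/(r-1)$.

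For such $t$ we have $\|tP\|_2^2 \leq 2r/(r-1) \leq 4$. Theorem \ref{local} applies with $R=L=2$ to every unitary conjugate as soon as $2/(r-1) \leq 2^{-17}c_2$. $\Box$

\smallskip

For comparison, fix $r$ and let $m \to \infty$. The ball of \cite{GB} then certifies $t$ up to $\sqrt{2/(r(r-1))}$, which for large $r$ is smaller than the threshold by a factor close to $\sqrt2$. The polytope (\ref{polytope}) certifies $t$ up to $4/(r(r-1))$, and the bound from \cite{Kondra} tends to zero.

Finally, Theorem \ref{local} needs control of both $\|X\|$ and $\|X\|_2$. If $P$ projects onto the span of an unextendible product basis of five vectors in $H_3 \otimes H_3$, then $I-P$ is PPT and entangled \cite{UPB}, although $\|P\|_2=\sqrt5$. On the other hand, in high dimension there are PPT entangled operators arbitrarily close to $I$ in operator norm \cite{CHN}.

\section{Summary}

Hildebrand's LMIs characterize separability under all decompositions, and not only the PPT property, for every spectrum with $\lambda_1/\lambda_N \leq 1+c(m/n)^9$ (Theorem \ref{main}). For large $m$ and $n \leq m^{1.1}$, this accounts for all but a vanishing fraction of their solutions (Corollary \ref{volume}). The reason is that separability and the PPT property coincide for perturbations of the identity with bounded Frobenius norm and small operator norm (Theorem \ref{local}). For arbitrary $m$ and $n$, the LMIs imply separability up to a relative error of order $\sqrt{\lambda_1/\lambda_N-1}$ (Theorem \ref{approx}).

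The equivalence for all spectra remains open for every $m \geq 3$. When $n/m$ is bounded, any counterexample must have $\lambda_1/\lambda_N$ bounded away from 1, independently of the dimension.

\end{document}
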